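\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\st}{\,|\,}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PF}{PF}

\begin{document}
\title[Almost Symmetric Semigroups with Five Generators]{The Type of an Almost Symmetric Numerical Semigroup with Five Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost symmetric numerical semigroup with five minimal generators is shown to have type at most $12$. The best previous bound was $473$, and a question of Moscariello and Strazzanti proposes the value $5$. The bound $5$ is proved when no sum of a minimal generator and a pseudo-Frobenius number other than the Frobenius number is a multiple of a single generator. It remains open in general.
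\end{abstract}

\maketitle

\section{Introduction}

Let $S\ne\mathbb N$ be a numerical semigroup with $\nu$ minimal generators and Frobenius number $F=\max(\Z\setminus S)$. The pseudo-Frobenius numbers of $S$ are the elements of
\[
\PF(S)=\{f\in\Z\setminus S \st f+s\in S \text{ for all } 0\ne s\in S\}.
\]
Their number $t(S)$ is the type of $S$, and it equals the Cohen-Macaulay type of the semigroup ring. Herzog \cite{H} proved that $t(S)\le2$ when $\nu=3$, whereas examples of Backelin \cite[p.~75]{FGH} show that $t(S)$ is unbounded when $\nu=4$. The following class, introduced by Barucci and Fr\"oberg \cite{BF}, corresponds to the almost Gorenstein semigroup rings and behaves differently.

\begin{ddef}\label{as}
The semigroup $S$ is {\em almost symmetric} if, for every integer $z\notin S$, either $F-z\in S$ or both $z$ and $F-z$ belong to $\PF(S)$.
\end{ddef}

Moscariello \cite{M1} showed that an almost symmetric semigroup with $\nu=4$ has type at most $3$, and this is sharp. For $\nu=5$ he obtained the bound $473$ \cite[Theorem 2]{M2}. The largest possible type for $\nu=5$ is unknown; see \cite[Section 5]{MSa}. Moscariello and Strazzanti \cite[Question 4.2]{MS1} asked whether it is $5$, even in the larger class of nearly Gorenstein semigroups. They later proved the bound $40$ for the nearly Gorenstein semigroups with $\nu=5$ that are not almost symmetric \cite{MS2}.

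In this paper the bound $473$ is lowered to $12$. This falls short of answering the question of Moscariello and Strazzanti, since the types $6,\dots,12$ are not excluded.

Section 2 concerns the sums $f+a$, where $f\in\PF(S)\setminus\{F\}$ and $a$ is a minimal generator. Their factorizations are the rows of the row-factorization matrices of \cite{M1}. The main tool of that paper is that a positive entry in a matrix of $f$ forces a zero in the transposed position of a matrix of $F-f$. Proposition \ref{identity} refines this observation to an exact counting identity, valid for every $\nu$. When $\nu=5$ the identity controls all rows except those of one kind, which we call plain.

Section 3 bounds the number of plain rows. Apart from a few exceptions, each plain row gives a total weight of one to ordered pairs of generators. Propositions \ref{kney} and \ref{keqy} limit the weight that these pairs can receive.

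The two counts are combined in Section 4. Theorem \ref{main} states that $t(S)\le12$ for every almost symmetric semigroup with $\nu=5$. Theorem \ref{five} gives the proposed bound $t(S)\le5$ when none of the sums $f+a$ is a multiple of a single generator.

\section{Rows and a Counting Identity}

From now on $S$ is almost symmetric and $\A$ is its set of minimal generators. The word {\em generator} always refers to an element of $\A$. We set
\[
P=\PF(S)\setminus\{F\},\qquad f^*=F-f,
\]
so that $t(S)=\#P+1$. For $s\in S$ let
\[
D(s)=\{u\in\A\st s-u\in S\}.
\]
This is the set of generators that occur in some factorization of $s$. In particular $s$ is a sum of elements of $D(s)$, and $D(s)\subset D(s+s')$ for all $s'\in S$.

Two facts are used without further comment. The difference of two distinct generators is not in $S$, and the difference of two distinct pseudo-Frobenius numbers is not in $S$.

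\begin{lem}\label{tri}
If $f\in P$, then $f^*\in P$. Every integer $z$ satisfies exactly one of the conditions
\[
z\in S,\qquad z\in P,\qquad F-z\in S.
\]
\end{lem}

\begin{proof}
Let $f\in P$. Then $f^*\ne0$ and $f+f^*\notin S$, so $f^*\notin S$. Definition \ref{as} gives $f^*\in\PF(S)$, and $f^*\ne F$ because $f\ne0$. This proves the first statement and shows that the second and third conditions exclude each other. The first condition excludes the second by definition, and it excludes the third because $F\notin S$. Finally, if $z\notin S$ and $F-z\notin S$, then $z\ne F$, and $z\in P$ by Definition \ref{as}.
\end{proof}

\begin{ddef}\label{rows}
A {\em row} is a pair $(f,a)\in P\times\A$, and its {\em value} is $w=f+a$. For a value $w$ let
\begin{align*}
I(w)&=\{u\in\A\st w-u\in P\},\\
N(w)&=\A\setminus\big(D(w)\cup I(w)\big),\\
\eps(w)&=2\,\#D(w)+\#I(w)-\nu.
\end{align*}
A row, and likewise its value, is called {\em pure}, {\em double} or {\em wide} according as $\#D(w)=1$, $\#D(w)=2$ or $\#D(w)\ge3$.
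\end{ddef}

A value $f+a$ belongs to $S$. It is nonzero, since otherwise $f^*=F+a\in S$. Thus every row is pure, double or wide. The sets $D(w)$, $I(w)$ and $N(w)$ partition $\A$, and $w$ is the value of exactly $\#I(w)$ rows. Note also that $a\in I(f+a)$, so that $a\notin D(f+a)$.

The forward implication in the next lemma contains the observation of \cite{M1} recalled in the introduction.

\begin{lem}\label{dual}
Let $f\in P$ and $a,u\in\A$. Then $u\in D(f+a)$ if and only if $a\in N(f^*+u)$.
\end{lem}

\begin{proof}
Let $z=f^*+u-a$. By Lemma \ref{tri}, $z\notin S\cup P$ if and only if $F-z=f+a-u$ belongs to $S$.
\end{proof}

\begin{prop}\label{identity}
We have $\displaystyle\sum_{(f,a)\in P\times\A}\eps(f+a)=0$.
\end{prop}

\begin{proof}
Consider the triples $(f,a,u)$ with $f\in P$ and $a\ne u$ in $\A$, and sort them into three classes by applying Lemma \ref{tri} to $z=f+a-u$. With sums taken over all rows, there are $\sum\#D(f+a)$ triples with $z\in S$ and $\sum(\#I(f+a)-1)$ triples with $z\in P$. The involution $(f,a,u)\mapsto(f^*,u,a)$ replaces $z$ by $F-z$, so the third class has the same size as the first. Each row gives $\nu-1$ triples, and therefore
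\[
\sum\big(2\,\#D(f+a)+\#I(f+a)-1\big)=\sum(\nu-1).\qedhere
\]
\end{proof}

For a generator $y$, let $\mu(y)$ be the largest integer $b$ such that $D(by)=\{y\}$. Rows that are multiples of one generator also play a special role in \cite{M1,M2}.

\begin{lem}\label{pure}
If $w$ is a value with $D(w)=\{y\}$, then $w=\mu(y)y$. In particular there are at most $\nu$ pure values.
\end{lem}

\begin{proof}
Write $w=f+a=by$. Then $a\ne y$ and $(b+1)y-a=f+y\in S$. Hence $a\in D(b'y)$ for every $b'>b$.
\end{proof}

These statements already give a short proof of the known bound for four generators.

\begin{cor}[{\cite[Theorem 1]{M1}}]
If $\nu=4$, then $t(S)\le3$.
\end{cor}

\begin{proof}
By Proposition \ref{identity}, $4\,\#P=\sum(1-\eps(f+a))$. A row that is not pure contributes at most $0$ to this sum. The rows with a given pure value $w$ contribute $n(3-n)\le2$ in total, where $n=\#I(w)$. Thus $4\,\#P\le8$ by Lemma \ref{pure}.
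\end{proof}

\begin{ex}\label{ex1}
The semigroup
\[
S=\langle14,15,17,19,20\rangle=\{0,14,15,17,19,20\}\cup\{28,\dots,40\}\cup\{42,43,\dots\}
\]
is a known almost symmetric semigroup of type $5$. Here $F=41$ and $P=\{16,18,23,25\}$. The values are as follows.
\[
\begin{array}{c|ccccc}
 &14&15&17&19&20\\ \hline
16&30&31&33&35&36\\
18&32&33&35&37&38\\
23&37&38&40&42&43\\
25&39&40&42&44&45
\end{array}
\]
Each of the pure values $30$, $38$, $40$, $42$ contributes $-2$ to the sum in Proposition \ref{identity}. The wide value $45$ and each of the repeated double values $33$, $35$, $37$ contribute $2$. The remaining six rows have $\eps=0$.
\end{ex}

\section{Plain Rows in Embedding Dimension Five}

For the rest of the paper $\nu=5$. A row with value $w$ is called {\em plain} if $\#D(w)=2$ and $\#I(w)=1$. A row that is not pure has $\eps\ge0$, with equality exactly when it is plain. Thus Proposition \ref{identity} and Lemma \ref{pure} bound the number of rows that are not plain, but they say nothing about the plain ones.

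It is convenient to write a plain row as $(f^*,u)$. The set $N(f^*+u)$ has two elements, say $a$ and $k$. By Lemma \ref{dual}, these are exactly the generators $x$ such that $u\in D(f+x)$.

\begin{ddef}\label{free}
Let $(f^*,u)$ be a plain row. It is {\em obstructed} if the two elements of $N(f^*+u)$ can be named $a$ and $k$ so that one of the following holds.
\begin{enumerate}
\item The row $(f,k)$ is wide.
\item $D(f^*+u)\cup\{a\}\subset D(f^*+k)$.
\end{enumerate}
Otherwise the plain row is {\em free}.
\end{ddef}

\begin{lem}\label{obst}
For $j=3,4$, let $W_j$ be the number of rows whose value $w$ has $\#D(w)=j$. There are at most $4W_3+8W_4$ obstructed rows.
\end{lem}

\begin{proof}
In case (1) we have $u\in D(f+k)$. So a wide row $(f,k)$ accounts for at most $\#D(f+k)$ obstructed rows of this kind. In case (2) the set $D(f^*+k)$ contains $\A\setminus\{u,k\}$, so the row $(f^*,k)$ is wide. This row determines $u$ if $\#D(f^*+k)=3$, and it leaves at most four choices for $u$ otherwise.
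\end{proof}

Let $(f^*,u)$ be a free row with $N(f^*+u)=\{a,k\}$. Let $c\ge1$ be the largest integer such that both $f+a-cu$ and $f+k-cu$ belong to $S$. By the maximality of $c$, the generator $u$ is missing from at least one of $D(f+a-cu)$ and $D(f+k-cu)$.

Suppose that $u\notin D(f+a-cu)$. The element $f+a-cu$ is nonzero, for otherwise $k-a=f+k-cu\in S$. Since $(f,a)$ is not wide, it follows that $D(f+a)=\{y,u\}$ for a generator $y\notin\{a,u\}$. Hence there are $b\ge1$ and $B\in S$ with
\begin{equation}\label{flageq}\tag{$\ast$}
\begin{gathered}
f+a=by+cu,\qquad f+k=B+cu,\\
by+k=a+B,\qquad D(by)=\{y\}.
\end{gathered}
\end{equation}
The generators $a$, $k$, $u$ are distinct, but $k=y$ is possible.

\begin{ddef}\label{flag}
A {\em flag} is a free row $(f^*,u)$ together with an element $a\in N(f^*+u)$ such that $u\notin D(f+a-cu)$. With the notation of \eqref{flageq}, its {\em position} is the ordered pair $(a,y)$, its {\em partner} is $k$, and its {\em data} are $(f,u,b,c,B)$. Its {\em weight} is $1$ if $u\in D(B)$ and $\frac12$ otherwise.
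\end{ddef}

A free row carries either one flag of weight $1$ or two flags of weight $\frac12$. Therefore the number of free rows is the total weight of all flags. There are $20$ positions. A flag in a given position $(a,y)$ is determined by $f$, because $D(f+a)=\{y,u\}$.

\begin{ex}
In Example \ref{ex1} the row $(16,20)$ has value $36=17+19$ and is free. Here $f=25$, $u=20$ and $N(36)=\{14,15\}$. Since $f+14=19+20$ and $f+15=20+20$, this row carries a single flag. It has position $(14,19)$, partner $15$ and weight $1$.
\end{ex}

\begin{lem}\label{partner}
All flags in the same position have the same partner.
\end{lem}

\begin{proof}
Take two flags in position $(a,y)$ with data $(f,u,b,c,B)$ and $(g,v,b',c',B')$, where $b\le b'$. Let $k$ be the partner of the first. By \eqref{flageq},
\begin{equation}\label{gk}\tag{$\ast\ast$}
g+k=(g+a)+k-a=(b'-b)y+B+c'v.
\end{equation}
Thus $v\in D(g+k)$, and $k\in N(g^*+v)$ by Lemma \ref{dual}. As $k\ne a$, it is the partner of the second flag.
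\end{proof}

\begin{prop}\label{kney}
Suppose that the flags in position $(a,y)$ have partner $k\ne y$. Then their total weight is at most $1$.
\end{prop}

\begin{proof}
We may assume that there are at least two such flags. Take any two, with data $(f,u,b,c,B)$ and $(g,v,b',c',B')$, where $f\ne g$ and $b\le b'$. Let $q$ be the generator such that $\A=\{a,k,y,v,q\}$. Then $u\in\{v,q\}$ and $D(g^*+v)=\{y,q\}$. Choose a factorization
\[
g^*+v=dy+sq\qquad\text{with } s\ge1.
\]

\begin{claim}
$d>b$.
\end{claim}

First suppose that $u=q$. Then
\[
f^*=(g+a)+g^*-(f+a)=(b'-b+d)y+(c'-1)v+(s-c)q.
\]
Since $f^*\notin S$, we have $c>s$. If $d\le b$, then
\[
f+a-v=(g^*+q)+(b-d)y+(c-s-1)q\in S.
\]
This contradicts $D(f+a)=\{y,q\}$.

Now suppose that $u=v$. Then $b<b'$, since otherwise $f-g$ would be a nonzero integer multiple of $v$. By \eqref{gk}, $y$ belongs to $D(g+k)$ as well as to $D(g+a)$. Lemma \ref{dual} gives $a,k\in N(g^*+y)$, so we can write $g^*+y=ev+s'q$ with $e,s'\ge0$. Computing $g^*+y+v$ in two ways, we get
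\[
(e+1)v+s'q=(d+1)y+sq.
\]
Moreover
\[
f^*=(g+a)+g^*-(f+a)=(b'-b-1)y+(c'+e-c)v+s'q
\]
is not in $S$, and so $c>c'+e\ge e+1$. If $s'<s$, then $q\in D((e+1)v)\subset D(f+a)=\{y,v\}$, which is false. Hence $s'\ge s$ and $v\in D((d+1)y)$. Since $D(b'y)=\{y\}$, we conclude that $d\ge b'>b$. This proves the claim.

By the claim and \eqref{flageq},
\[
g^*+k=(d-b)y+sq+a+(B-v)\qquad\text{with } d-b\ge1.
\]
If $v\in D(B)$, this gives $\{y,q,a\}\subset D(g^*+k)$, and $(g^*,v)$ is obstructed. Therefore $v\notin D(B)$.

Suppose that $b<b'$. The row $(g,k)$ is not wide, so \eqref{gk} gives $D(g+k)=\{y,v\}$ and $D(B)\subset\{y\}$. Then $k-a=B-by$ is an integer multiple of $y$, which is impossible. Hence $b=b'$. It follows that $u\ne v$ and $B=B'$, and that the second flag has weight $\frac12$. Because $b=b'$, the two flags can be interchanged, so the first also has weight $\frac12$.

Thus every flag in position $(a,y)$ has weight $\frac12$, and distinct flags have distinct generators $u\in\A\setminus\{a,k,y\}$. There are only two such generators.
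\end{proof}

The positions whose partner is $y$ are treated together for each $y$.

\begin{prop}\label{keqy}
Fix a generator $y$. Let $V_y$ be the set of values $f+a$ arising from the flags that have position $(a,y)$ for some $a$ and have partner $y$. Then the following hold.
\begin{enumerate}
\item $\#V_y\le4$, and $\#V_y\le1$ if $\mu(y)y$ is a value.
\item The total weight of the flags in the four positions $(a,y)$ is at most
\[
4+\delta_y+\sum_{w\in V_y}\big(\#I(w)-1\big),
\]
where $\delta_y=0$ if $\mu(y)y$ is a value and $\delta_y=3$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
(1) When $k=y$, the relations \eqref{flageq} give $D(by)=\{y\}$ and $(b+1)y=a+B$. Hence $b=\mu(y)$. Every $w\in V_y$ therefore has the form $w=f+a=\mu(y)y+cu$ with $c\ge1$ and $D(w)=\{y,u\}$. For $j\ge1$ we have $w+ju-a=f+ju\in S$, so $D(w+ju)\ne\{y,u\}$. Thus $V_y$ contains at most one element for each generator $u\ne y$.

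Suppose that $\mu(y)y=g+a'$ is a value. Then $a'\ne y$ and $w-a'=g+cu\in S$. This forces $u=a'$.

(2) If $V_y$ is empty, Proposition \ref{kney} bounds the total weight by $4$. Otherwise, by Lemma \ref{partner}, at most three of the positions contain flags with partner different from $y$. These flags have total weight at most $3$. A flag with position $(a,y)$ is determined by the row $(f,a)$, so the number of remaining flags is at most
\[
\sum_{w\in V_y}\#I(w)=\#V_y+\sum_{w\in V_y}\big(\#I(w)-1\big).
\]
Now apply (1).
\end{proof}

\section{Bounds for the Type}

\begin{thm}\label{main}
Let $S$ be an almost symmetric numerical semigroup with five minimal generators. Then $t(S)\le12$. More precisely, if $S$ has $p$ pure values, then $p\le5$ and
\[
t(S)\le8+\left\lfloor\frac{4p}{5}\right\rfloor.
\]
\end{thm}

\begin{proof}
The inequality $p\le5$ is Lemma \ref{pure}. Let $\mathcal C$ be the set of double values $w$ with $\#I(w)\ge2$. Every element $w$ of $V_y$ is a double value with $y\in D(w)$, so a value belongs to $V_y$ for at most two generators $y$. Summing Proposition \ref{keqy}(2) over $y$ shows that the number of free rows is at most
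\[
20+3(5-p)+2\sum_{w\in\mathcal C}\big(\#I(w)-1\big).
\]
Every other row is obstructed, pure, wide, or has its value in $\mathcal C$. There are $5\,\#P$ rows in all, so Lemma \ref{obst} gives
\[
5\,\#P\le35-3p+\sum_{w\text{ pure}}\#I(w)+E,
\]
where
\[
E=\sum_{w\in\mathcal C}\big(3\,\#I(w)-2\big)+5W_3+9W_4.
\]

We compare $E$ with the sum in Proposition \ref{identity}. If $w\in\mathcal C$ and $n=\#I(w)$, then the rows with value $w$ contribute $n(n-1)$ to that sum, and $3n-2\le\frac52n(n-1)$ since $n\ge2$. A row counted by $W_3$ has $\eps\ge2$, and a row counted by $W_4$ has $\eps\ge4$. Plain rows have $\eps=0$. Hence $E$ is at most $\frac52$ times the sum of $\eps$ over the rows that are not pure.

The rows with a given pure value $w$ contribute $n(n-3)$, where again $n=\#I(w)$. By Proposition \ref{identity},
\[
E\le\frac52\sum_{w\text{ pure}}\#I(w)\big(3-\#I(w)\big).
\]
For $n=1,2,3,4$ the expression $n+\frac52n(3-n)$ takes the values $6,7,3,-6$. Therefore
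\[
5\,\#P\le35-3p+7p=35+4p,
\]
and the result follows from $t(S)=\#P+1$.
\end{proof}

Moscariello and Strazzanti \cite{MS2} proved that a nearly Gorenstein numerical semigroup with five minimal generators has type at most $40$ if it is not almost symmetric. Theorem \ref{main} removes the last hypothesis.

\begin{cor}
Every nearly Gorenstein numerical semigroup with five minimal generators has type at most $40$.
\end{cor}

When no value is a multiple of a generator, the conclusion of Proposition \ref{kney} holds for every position. This gives the bound proposed in \cite{MS1}.

\begin{thm}\label{five}
Let $S$ be an almost symmetric numerical semigroup with five minimal generators. Suppose that no sum $f+a$ with $f\in\PF(S)\setminus\{F\}$ and $a\in\A$ is a multiple of a single generator. Then $t(S)\le5$.
\end{thm}

\begin{proof}
There are no pure rows, so every row is plain by Proposition \ref{identity}, and then free by Lemma \ref{obst}. It suffices to show that each position $(a,y)$ has total weight at most $1$, for then $5\,\#P\le20$. By Proposition \ref{kney} we may assume that the flags in this position have partner $y$, and that there are at least two of them.

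As in the proof of Proposition \ref{keqy}, all these flags have $b=\mu(y)$ and $B=(b+1)y-a$, and distinct flags have distinct generators $u$. Take two of them, with data $(f,u,b,c,B)$ and $(g,v,b,c',B)$, and write $\A=\{a,y,u,v,q\}$. The value $f+y=B+cu$ is double and is not a multiple of $u$. The same is true of $g+y=B+c'v$ and $v$. Hence
\[
D(f+y)=D(B)\cup\{u\},\qquad D(g+y)=D(B)\cup\{v\}.
\]

Suppose that $q\notin D(B)$. Since all rows are plain, $q$ belongs to $N(w)$ for each of the values $w=f+a$, $f+y$, $g+a$, $g+y$. By Lemma \ref{dual},
\[
D(f^*+q)=D(g^*+q)=\{a,y\}.
\]
Choose factorizations $f^*+q=ia+jy$ and $g^*+q=i'a+j'y$ with $j$ and $j'$ as small as possible. If $j>b$, then the relation $(b+1)y=a+B$ gives $D(B)\subset\{a,y\}$. But $y\notin D(f+y)$, so $y\notin D(B)$. Thus $B$ is a multiple of $a$, and the same relation lowers $j$. This shows that $j\le b$, and likewise $j'\le b$.

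By symmetry we may assume that $j\ge j'$. The integer
\[
g-f=f^*-g^*=(j-j')y-(i'-i)a
\]
is not in $S$, so $i'>i$. Using $g+a=by+c'v$, we obtain
\[
f=(b-j+j')y+c'v+(i'-i-1)a\in S,
\]
a contradiction.

Therefore $q\in D(B)$. It follows that $D(f+y)=\{u,q\}$ and $D(g+y)=\{v,q\}$, so $D(B)=\{q\}$. Both flags then have weight $\frac12$. A third flag would have data $(h,q,b,c'',B)$, and $h+y=B+c''q$ would be a multiple of $q$. This is excluded by the hypothesis, so the total weight is $1$.
\end{proof}

\begin{rmk}
By Example \ref{ex1} and Theorem \ref{main}, the largest type of an almost symmetric semigroup with five generators lies between $5$ and $12$. By Theorem \ref{five}, any example of type greater than $5$ has a value that is a multiple of a single generator. We do not know whether such an example exists.
\end{rmk}

\end{document}
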